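\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\T}[1]{\widetilde{#1}}
\newcommand{\tW}{\widetilde{\mathcal{W}}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tR}{\widetilde{\mathbb{R}}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bga}{\boldsymbol{\gamma}}

\begin{document}

\title{A Short Proof of the Large Deviation Principles\\ for Block Models and Step Graphons}
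\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greb\'\i k and Pikhurko proved large deviation principles for block model random graphs with arbitrary block ratios and for graphs sampled from a step graphon. Their argument rests on the theorem of Borgs, Chayes, Gaudio, Petti and Sen for rational ratios and on a compactness theorem for coloured graphons. We give a short direct proof that needs neither. The upper and lower bounds both come from one finite estimate, which is proved by a greedy cut decomposition and Jensen's inequality. Irrational ratios, vanishing blocks and edge probabilities $0$ and $1$ require no separate treatment.
\end{abstract}

\section{Introduction}

A large deviation principle identifies the exponential rate at which the probabilities of unlikely events decay; see \cite{DZ} for the general theory. We use the notion in the following form.

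\begin{definition}\label{df:LDP}
Let $X$ be a metric space, let $I:X\to[0,\infty]$ be lower semi-continuous and let $s(n)\to\infty$. Borel probability measures $\nu_1,\nu_2,\dots$ on $X$ obey a \emph{large deviation principle} (\emph{LDP}) with \emph{speed} $s(n)$ and \emph{rate function} $I$ if
\[
\liminf_{n\to\infty}\frac{\log\nu_n(O)}{s(n)}\ge-\inf_O I
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\log\nu_n(F)}{s(n)}\le-\inf_F I
\]
for all open $O\subseteq X$ and all closed $F\subseteq X$. These are called the \emph{lower} and the \emph{upper bound}.
\end{definition}

For dense random graphs, $X$ is the space $(\tW,\delta_\Box)$ of graphons up to weak isomorphism, which is recalled in Section~\ref{se:graphons}. The class of a graphon $U$ is written $\T U$. A graph $G$ has an associated graphon $f^G$, and by the \emph{law on $\tW$} of a random graph $G$ we mean the law of $\T{f^G}$. For $p,r\in[0,1]$ and graphons $P,V$, put
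\[
h_p(r):=r\log\frac rp+(1-r)\log\frac{1-r}{1-p},\qquad
I_P(V):=\frac12\int_{[0,1]^2}h_{P(x,y)}(V(x,y))\dd x\dd y .
\]
Chatterjee and Varadhan~\cite{CV} proved that the binomial random graph $\mathbb G(n,p)$ obeys an LDP with speed $n^2$ and rate function $I_P$, where $P$ is the constant graphon~$p$.

Now fix a symmetric matrix $\bp=(p_{i,j})\in[0,1]^{k\times k}$. Given a non-zero vector $\ba$ of $k$ non-negative integers, the \emph{block model} $\mathbb G(\ba,\bp)$ has consecutive blocks of $a_1,\dots,a_k$ vertices. A vertex of block $i$ and another vertex of block $j$ are joined with probability $p_{i,j}$, independently for all pairs. Let $\tP_{\ba,\bp}$ be its law on~$\tW$.

For non-zero $\bal\in[0,\infty)^k$, cut $[0,1]$ into consecutive intervals $A^{\bal}_1,\dots,A^{\bal}_k$ with lengths proportional to $\alpha_1,\dots,\alpha_k$. Let $P_{\bal}$ be the graphon equal to $p_{i,j}$ on $A^{\bal}_i\times A^{\bal}_j$. With $\Delta$ denoting the set of probability vectors in $\mathbb R^k$, define
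\[
J_{\bal,\bp}(\T U):=\inf_{V\in\T U}I_{P_{\bal}}(V),\qquad
R_{\bp}(\T U):=\inf_{\bal\in\Delta}J_{\bal,\bp}(\T U).
\]
Rescaling $\bal$ does not affect $J_{\bal,\bp}$, so nothing is lost by taking $\bal\in\Delta$.

Borgs, Chayes, Gaudio, Petti and Sen~\cite{BCGPS} obtained an LDP for $(\tP_{n\ba,\bp})_{n}$ with $\ba$ fixed. Their rate function is the lower semi-continuous envelope of $J_{\ba,\bp}$. Greb\'\i k and Pikhurko \cite[Theorems~1.4--1.6]{GP21} (see also~\cite{GP23}) then proved the three theorems below. The first shows that the envelope is unnecessary.

\begin{theorem}\label{th:lsc}
The functions $J_{\bal,\bp}$, for $\bal\in\Delta$, and $R_{\bp}$ are lower semi-continuous on $(\tW,\delta_\Box)$.
\end{theorem}

The second allows arbitrary block ratios.

\begin{theorem}\label{th:block}
Let $\ba_1,\ba_2,\dots$ be non-zero vectors of $k$ non-negative integers such that $N_n:=\|\ba_n\|_1\to\infty$ and $\ba_n/N_n\to\bal\in\Delta$. Then the measures $\tP_{\ba_n,\bp}$ obey an LDP with speed $N_n^2$ and rate function $J_{\bal,\bp}$.
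\end{theorem}

The hypothesis in~\cite{GP21} is that $\ba_n/n$ has a non-zero limit, which is a special case of the one above.

The third theorem concerns the random graph $\mathbb G(n,W)$ sampled from a graphon $W$. Here $x_1,\dots,x_n$ are independent uniform points of $[0,1]$ and, given these points, the pairs $uv$ are edges independently with probabilities $W(x_u,x_v)$. Let $\tR_{n,W}$ be its law on~$\tW$.

\begin{theorem}\label{th:step}
Suppose that $[0,1]$ is partitioned into sets $D_1,\dots,D_k$ of positive measure and that $W=p_{i,j}$ on $D_i\times D_j$ for all $i,j$. Then the measures $\tR_{n,W}$ obey an LDP with speed $n^2$ and rate function $R_{\bp}$.
\end{theorem}

The proofs in \cite{GP21,GP23} take the results of \cite{CV} and \cite{BCGPS} as input. They add a compact space of coloured graphons, a coupling between block models and a perturbation bound for $J_{\bal,\bp}$. The proof in \cite{BCGPS} follows Dhara and Sen~\cite{DS} in combining a Szemer\'edi net with the method of types, and it needs substantial extra work when $\bp$ has entries $0$ or~$1$. Markering's extension~\cite{M} of \cite{DS} assumes an integrability condition that excludes such entries.

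The closest earlier short argument is due to Dupuis and Medvedev~\cite{DM}. They treat directed graphs whose edge probabilities are the cell averages of an arbitrary kernel, and remark that undirected graphs can be handled similarly. They use the weak convergence method: a variational representation of Laplace functionals, a law of large numbers for the resulting controlled edge variables, and limits of random graphons. Lower semi-continuity is proved separately.

Our contribution is a more elementary proof of Theorems~\ref{th:lsc}--\ref{th:step}, based on two lemmas. Lemma~\ref{lm:upper} bounds the probability of an arbitrary family of graphs by the relative entropy of one graphon that is close to a member of the family. It yields the upper bound and, when applied to a tilted measure, also the lower bound. Lemma~\ref{lm:liminf} is a semi-continuity statement in which the graphon and the block ratios vary together. We quote no large deviation theorem and use no concentration inequality. From the theory of graph limits we need only the two textbook facts in Theorem~\ref{th:facts}.

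The individual ingredients have a history. Lemma~\ref{lm:cover} is the cut decomposition of Frieze and Kannan~\cite{FK}, run with a fixed step size as in~\cite{TTV}. Bounding the probability of a set by the entropy of its barycentre goes back to Csisz\'ar~\cite{Cs}. Covering an event by few convex sets is the method of Cook and Dembo~\cite{CD} for sparse subgraph counts. Tilting towards cell averages is the usual route to the lower bound, as in~\cite{CV}. Fractional partitions and their weak limits appear in \cite{BCLSV,BCCZ}. The short deduction of Theorem~\ref{th:step} from Theorem~\ref{th:block} is that of~\cite{GP21}.

\medskip
Section~\ref{se:prelim} collects notation and standard facts. Section~\ref{se:finite} contains the finite estimates, and Section~\ref{se:lsc} proves Theorem~\ref{th:lsc}. Theorems~\ref{th:block} and~\ref{th:step} are deduced in Sections~\ref{se:block} and~\ref{se:step}.

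\section{Preliminaries}\label{se:prelim}

We write $[N]:=\{1,\dots,N\}$. Integrals are with respect to Lebesgue measure, over $[0,1]^2$ unless another domain is indicated, and null sets are ignored. We use the conventions $0\cdot\infty=0$ and $0\log(0/q)=0$ for $q\ge0$. Thus for $p\in\{0,1\}$ we have $h_p(p)=0$ and $h_p(r)=\infty$ when $r\ne p$.

\subsection{Graphons}\label{se:graphons}

A \emph{graphon} is a symmetric measurable map $[0,1]^2\to[0,1]$. For bounded measurable functions $U,V$ on the square, let
\[
d_\Box(U,V):=\sup_{S,T\subseteq[0,1]}\Big|\int_{S\times T}(U-V)\Big|,
\]
with $S$ and $T$ measurable. Write $U^\phi(x,y):=U(\phi(x),\phi(y))$. The \emph{cut distance} $\delta_\Box(U,V)$ is the infimum of $d_\Box(U^\phi,V^\psi)$ over measure-preserving maps $\phi,\psi:[0,1]\to[0,1]$. Identifying graphons at cut distance $0$ gives the metric space $\tW$. In particular $U^\phi\in\T U$ whenever $\phi$ is measure-preserving. Also,
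\[
\delta_\Box(U,V)\le d_\Box(U,V)\le\|U-V\|_1\le\|U-V\|_2 .
\]

\begin{theorem}\label{th:facts}
\begin{enumerate}
\item[(a)] {\rm(\cite[Theorem 8.13]{L})} For all graphons $U$ and $V$, we have $\delta_\Box(U,V)=\inf_\phi d_\Box(U^\phi,V)$, where $\phi$ ranges over measure-preserving maps.
\item[(b)] {\rm(Lov\'asz and Szegedy \cite[Theorem 5.1]{LS})} The space $(\tW,\delta_\Box)$ is compact.
\end{enumerate}
\end{theorem}

Given $N$, let $C_1,\dots,C_N$ be the consecutive intervals of length $1/N$ in $[0,1]$, and call the products $C_u\times C_v$ \emph{cells}. An \emph{$N$-grid} function $Q$ takes a constant value $Q_{uv}$ on each cell $C_u\times C_v$. For a graph $G$ on $[N]$, the graphon $f^G$ is the $N$-grid function given by the adjacency matrix of~$G$.

For two $N$-grid functions, the supremum defining $d_\Box$ is attained when $S$ and $T$ are unions of intervals $C_u$. Indeed, the integral is bilinear in the measures of the sets $S\cap C_u$ and $T\cap C_v$.

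\subsection{Relative entropy}

For all $p,r\in[0,1]$ we have
\begin{align}
h_p(r)&=\sup_{t\in\mathbb Q}\big(tr-\log(1-p+p\me^t)\big),\label{eq:dual}\\
h_p(r)&\ge2(r-p)^2.\label{eq:pinsker}
\end{align}
Both are immediate when $p\in\{0,1\}$. Otherwise the supremum over real $t$ in \eqref{eq:dual} is attained at $\me^t=\frac{r(1-p)}{p(1-r)}$, or approached as $t\to\pm\infty$ if $r\in\{0,1\}$. Inequality \eqref{eq:pinsker} follows from $h_p(p)=h_p'(p)=0$ and $h_p''\ge4$. By \eqref{eq:dual}, each $h_p$ is convex.

If $\mu,\nu$ are probability measures on a finite set and $\C B$ is a subset, then
\begin{equation}\label{eq:logsum}
\sum_x\nu(x)\log\frac{\nu(x)}{\mu(x)}\ \ge\ h_{\mu(\C B)}(\nu(\C B))\ \ge\ \nu(\C B)\log\frac1{\mu(\C B)}-\log2 .
\end{equation}
The first step is Jensen's inequality for $z\log z$, applied on $\C B$ and on its complement. The second uses $r\log r+(1-r)\log(1-r)\ge-\log2$.

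\section{Random graphs with independent edges}\label{se:finite}

In this section $N$ is fixed and all graphs have vertex set $[N]$. For an $N$-grid graphon $P$, let $\mu_P$ be the law of the random graph in which the pairs $uv$ are edges independently with probabilities $P_{uv}$.

Let $Q$ be another $N$-grid graphon. Let $H$ be any random graph, with possibly dependent edges, that contains each pair $uv$ with probability $Q_{uv}$. The quantity $\log(\mu_Q(H)/\mu_P(H))$ is the sum of $\log\frac{Q_{uv}}{P_{uv}}$ over the edges of $H$ and of $\log\frac{1-Q_{uv}}{1-P_{uv}}$ over its non-edges. Hence
\begin{equation}\label{eq:mean}
\E\log\frac{\mu_Q(H)}{\mu_P(H)}=\sum_{u<v}h_{P_{uv}}(Q_{uv})\le N^2I_P(Q),
\end{equation}
with equality if $Q_{uu}=P_{uu}$ for all~$u$.

\begin{lemma}\label{lm:cover}
For every $\e>0$, the graphs on $[N]$ can be split into at most $8^{N/\e^2}$ classes so that $d_\Box(f^G,f^H)\le2\e$ whenever $G$ and $H$ are in the same class.
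\end{lemma}

\begin{proof}
Given $G$, start with $g=0$. As long as $d_\Box(f^G,g)>\e$, pick a sign $\sigma$ and unions $S,T$ of intervals $C_u$ with $\sigma\int_{S\times T}(f^G-g)>\e$, and add $\sigma\e\one_{S\times T}$ to $g$. This lowers $\|f^G-g\|_2^2$ by more than $2\e^2-\e^2=\e^2$, so the process stops after at most $m:=\lfloor\e^{-2}\rfloor$ steps.

The final $g$ is within $d_\Box$-distance $\e$ of $f^G$. It is a sum of $m$ terms $\pm\e\one_{S\times T}$, where $S$ may be empty, so it has at most $(2\cdot4^N)^m\le8^{N/\e^2}$ possible values. Classify the graphs by their final~$g$.
\end{proof}

\begin{lemma}\label{lm:upper}
Let $P$ be an $N$-grid graphon and $\C F$ a family of graphs with $\mu_P(\C F)>0$. Then there are $G\in\C F$ and a graphon $Q$ such that
\[
d_\Box(f^G,Q)\le3N^{-1/4}\qquad\text{and}\qquad
\log\mu_P(\C F)\le-N^2I_P(Q)+3N^{3/2}.
\]
\end{lemma}

\begin{proof}
Delete from $\C F$ all graphs of probability $0$, and apply Lemma~\ref{lm:cover} with $\e:=N^{-1/4}$. Since $8<\me^3$, some class meets $\C F$ in a set $\C C$ with
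\[
\mu_P(\C C)\ge\me^{-3N^{3/2}}\mu_P(\C F).
\]
Let $H$ be distributed according to $\mu_P$ conditioned on $\C C$. Let $Q$ be the $N$-grid graphon that equals $\E f^H$ off the diagonal cells and equals $P$ on them. The diagonal cells have total measure $1/N$, so any $G\in\C C$ satisfies
\[
d_\Box(f^G,Q)\le\E\,d_\Box(f^G,f^H)+1/N\le3\e .
\]
By the equality case of \eqref{eq:mean} and Jensen's inequality,
\[
N^2I_P(Q)=\E\log\frac{\mu_Q(H)}{\mu_P(H)}
\le\log\E\,\frac{\mu_Q(H)}{\mu_P(H)}
=\log\frac{\mu_Q(\C C)}{\mu_P(\C C)}
\le-\log\mu_P(\C C).
\]
Together with the choice of $\C C$, this proves the lemma.
\end{proof}

The matching lower estimate follows from the upper one.

\begin{lemma}\label{lm:lower}
Let $P$ and $Q$ be $N$-grid graphons, and let $\C B$ be the family of graphs $G$ with $d_\Box(f^G,Q)\le5N^{-1/4}$. Then
\[
(1-\me^{-N})\log\mu_P(\C B)\ge-N^2I_P(Q)-\log2 .
\]
\end{lemma}

\begin{proof}
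Let $\C F$ be the complement of $\C B$. If $\mu_Q(\C F)>0$, then Lemma~\ref{lm:upper}, applied to $\mu_Q$, gives a graphon $Q'$ with
\[
d_\Box(Q,Q')\ge2N^{-1/4}\qquad\text{and}\qquad\log\mu_Q(\C F)\le-N^2I_Q(Q')+3N^{3/2}.
\]
By \eqref{eq:pinsker}, $I_Q(Q')\ge\|Q-Q'\|_2^2\ge4N^{-1/2}$, and so $\log\mu_Q(\C F)\le-N^{3/2}$. Thus $\mu_Q(\C B)\ge1-\me^{-N}$ in every case.

Now use \eqref{eq:logsum} with $\nu=\mu_Q$ and $\mu=\mu_P$. Its left-hand side is at most $N^2I_P(Q)$, by \eqref{eq:mean} with $H$ drawn from $\mu_Q$.
\end{proof}

\section{Lower semi-continuity of the rate functions}\label{se:lsc}

The idea of the next proof is to keep the limit graphon fixed and move the blocks instead. The blocks then converge weakly to a fractional partition of $[0,1]$, and every fractional partition is realised by a measure-preserving map.

\begin{lemma}\label{lm:liminf}
If $\bga_n\to\bal$ in $\Delta$ and $V_n,U$ are graphons with $\delta_\Box(V_n,U)\to0$, then
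\[
J_{\bal,\bp}(\T U)\le\liminf_{n\to\infty}I_{P_{\bga_n}}(V_n).
\]
\end{lemma}

\begin{proof}
Pass to a subsequence along which the lower limit is a limit. By Theorem~\ref{th:facts}(a), there are measure-preserving maps $\phi_n$ such that $U_n:=V_n^{\phi_n}$ satisfies $d_\Box(U_n,U)\to0$. With $B_{n,i}:=\phi_n^{-1}(A_i^{\bga_n})$, we have
\begin{equation}\label{eq:moved}
I_{P_{\bga_n}}(V_n)=\frac12\sum_{i,j\in[k]}\int_{B_{n,i}\times B_{n,j}}h_{p_{i,j}}(U_n).
\end{equation}
Along a further subsequence, each $\one_{B_{n,i}}$ converges weakly in $L^2[0,1]$ to a function $\pi_i$. The limits satisfy
\begin{equation}\label{eq:frac}
\pi_i\ge0,\qquad\sum_{i\in[k]}\pi_i=1,\qquad\int_0^1\pi_i=\alpha_i .
\end{equation}

Fix $i,j\in[k]$ and write $p:=p_{i,j}$, $w_n:=\one_{B_{n,i}\times B_{n,j}}$ and $w(x,y):=\pi_i(x)\pi_j(y)$. For every bounded measurable function $g$ on the square,
\begin{equation}\label{eq:weak}
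\int g\,w_n\to\int g\,w\qquad\text{and}\qquad\int g\,w_n\,(U_n-U)\to0 .
\end{equation}
Indeed, for $g=\one_{S\times T}$ the first integral factorises, and the second is at most $d_\Box(U_n,U)$ in absolute value. Such indicators span a dense subspace of $L^1$, and the functions multiplying $g$ are bounded by $1$, so \eqref{eq:weak} holds in general.

List the rationals as $t_1=0,t_2,\dots$ and put $\ell_s(r):=t_sr-\log(1-p+p\me^{t_s})$. By \eqref{eq:dual}, the functions $L_m:=\max(\ell_1,\dots,\ell_m)$ increase to $h_p$. They are non-negative because $\ell_1=0$. Given $m$, let $g(x,y):=t_s$, where $s\le m$ is the least index maximising $\ell_s(U(x,y))$. Then $g$ is bounded and measurable. At each point, with $s$ the index chosen there,
\[
h_p(U_n)\ge\ell_s(U_n)=L_m(U)+g\cdot(U_n-U).
\]
Multiplying by $w_n$ and using \eqref{eq:weak}, we get $\liminf_n\int w_nh_p(U_n)\ge\int wL_m(U)$. Let $m\to\infty$, apply monotone convergence and sum over $i,j$. By \eqref{eq:moved},
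\begin{equation}\label{eq:fraccost}
\lim_{n\to\infty}I_{P_{\bga_n}}(V_n)\ge\frac12\sum_{i,j\in[k]}\int\pi_i(x)\pi_j(y)\,h_{p_{i,j}}(U(x,y))\dd x\dd y .
\end{equation}

It remains to show that the right-hand side is at least $J_{\bal,\bp}(\T U)$. Let $\phi$ send the point of $A_i^{\bal}$ at distance $t$ from the left end of this interval to the least $x\in[0,1]$ with $\int_0^x\pi_i\ge t$. The image of this point is at most $z$ exactly when $t\le\int_0^z\pi_i$. Hence $\phi$ carries Lebesgue measure on $A_i^{\bal}$ to the measure with density $\pi_i$. As $\sum_i\pi_i=1$, the map $\phi$ is measure-preserving, so $U^\phi\in\T U$. By change of variables, the right-hand side of \eqref{eq:fraccost} equals $I_{P_{\bal}}(U^\phi)$, which is at least $J_{\bal,\bp}(\T U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lsc}]
Let $\T U_n\to\T U$. Choose $V_n\in\T U_n$ with $I_{P_{\bal}}(V_n)\le J_{\bal,\bp}(\T U_n)+1/n$. Lemma~\ref{lm:liminf} with $\bga_n=\bal$ gives $J_{\bal,\bp}(\T U)\le\liminf_nJ_{\bal,\bp}(\T U_n)$.

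For $R_{\bp}$, choose $\bga_n\in\Delta$ and $V_n\in\T U_n$ with $I_{P_{\bga_n}}(V_n)\le R_{\bp}(\T U_n)+1/n$. Take a subsequence along which $R_{\bp}(\T U_n)$ tends to its lower limit and $\bga_n$ tends to some $\bga\in\Delta$. The lemma gives $R_{\bp}(\T U)\le J_{\bga,\bp}(\T U)\le\liminf_nR_{\bp}(\T U_n)$.
\end{proof}

\begin{remark}
Run the proof of Lemma~\ref{lm:liminf} on a minimising sequence $V_n\in\T U$, with $\bga_n=\bal$. It shows that, for any representative $U$, the value $J_{\bal,\bp}(\T U)$ is the minimum of the right-hand side of \eqref{eq:fraccost} over all $(\pi_i)$ satisfying \eqref{eq:frac}. For $k=1$ this is the rate function of~\cite{CV}.
\end{remark}

\section{Proof of Theorem~\ref{th:block}}\label{se:block}

Write $P_n:=P_{\ba_n}=P_{\ba_n/N_n}$. This is an $N_n$-grid graphon, and $\mathbb G(\ba_n,\bp)$ has law $\mu_{P_n}$. The rate function is lower semi-continuous by Theorem~\ref{th:lsc}, so only the two bounds remain.

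\medskip\noindent\emph{The upper bound.}
Let $F\subseteq\tW$ be closed and put $L:=\limsup_nN_n^{-2}\log\tP_{\ba_n,\bp}(F)$. We may assume that $L>-\infty$. After passing to a subsequence, $L$ is a limit and all the probabilities are positive. Lemma~\ref{lm:upper} provides graphs $G_n$ with $\T{f^{G_n}}\in F$ and graphons $Q_n$ such that
\[
d_\Box(f^{G_n},Q_n)\to0\qquad\text{and}\qquad L\le-\liminf_{n\to\infty}I_{P_n}(Q_n).
\]
By Theorem~\ref{th:facts}(b), we may also assume that $\T{f^{G_n}}$ converges to some $\T U\in F$. Then $\delta_\Box(Q_n,U)\to0$, and Lemma~\ref{lm:liminf} gives
\[
L\le-J_{\bal,\bp}(\T U)\le-\inf_FJ_{\bal,\bp}.
\]

\medskip\noindent\emph{The lower bound.}
Let $O\subseteq\tW$ be open and let $V$ be any graphon with $\T V\in O$. Define $V_n$ to be $V$ where $P_n=P_{\bal}$, and to be $P_n$ elsewhere. Then $h_{P_n}(V_n)\le h_{P_{\bal}}(V)$ pointwise. Let $M_n$ be the operator that averages a function over each cell of the $N_n$-grid, and put $Q_n:=M_nV_n$. Since $P_n$ is constant on cells and each $h_p$ is convex,
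\begin{equation}\label{eq:cheap}
I_{P_n}(Q_n)\le I_{P_n}(V_n)\le I_{P_{\bal}}(V).
\end{equation}
As $M_n$ is a contraction on $L^1$, we also have
\[
\|Q_n-V\|_1\le\|V_n-V\|_1+\|M_nV-V\|_1\to0 .
\]
Here the first term tends to $0$ because the endpoints of $A_i^{\ba_n}$ converge to those of $A_i^{\bal}$. The second tends to $0$ because it does so for continuous functions, which are dense in $L^1$.

Consequently, for large $n$, every graph $G$ on $[N_n]$ with $d_\Box(f^G,Q_n)\le5N_n^{-1/4}$ has $\T{f^G}\in O$. Lemma~\ref{lm:lower} and \eqref{eq:cheap} now give
\[
\liminf_{n\to\infty}N_n^{-2}\log\tP_{\ba_n,\bp}(O)\ge-I_{P_{\bal}}(V).
\]
The supremum of the right-hand side over all $V$ with $\T V\in O$ is $-\inf_OJ_{\bal,\bp}$.\qed

\section{Proof of Theorem~\ref{th:step}}\label{se:step}

The function $R_{\bp}$ is lower semi-continuous by Theorem~\ref{th:lsc}. Let $c>0$ be the smallest of the measures of $D_1,\dots,D_k$.

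Condition on which part contains each of $x_1,\dots,x_n$. Up to relabelling the vertices, $\mathbb G(n,W)$ then becomes $\mathbb G(\ba,\bp)$, where $a_i$ counts the points in $D_i$. Every non-negative integer vector $\ba$ with $\|\ba\|_1=n$ arises with probability at least $c^n$. So, for every $S\subseteq\tW$,
\begin{equation}\label{eq:mix}
c^n\max_{\|\ba\|_1=n}\tP_{\ba,\bp}(S)\ \le\ \tR_{n,W}(S)\ \le\ \max_{\|\ba\|_1=n}\tP_{\ba,\bp}(S).
\end{equation}

Let $O$ be open. Given $\bal\in\Delta$, choose $\ba_n$ with $\|\ba_n\|_1=n$ and $\ba_n/n\to\bal$. The first inequality in \eqref{eq:mix} and Theorem~\ref{th:block} show that
\[
\liminf_{n\to\infty}n^{-2}\log\tR_{n,W}(O)\ge-\inf_OJ_{\bal,\bp}.
\]
Taking the supremum over $\bal$ gives the lower bound.

Let $F$ be closed, and let $\ba_n$ attain the maximum in \eqref{eq:mix} for $S=F$. Choose a subsequence along which $n^{-2}\log\tR_{n,W}(F)$ tends to its upper limit and $\ba_n/n$ tends to some $\bal\in\Delta$. Theorem~\ref{th:block} applies to this subsequence, and hence
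\[
\limsup_{n\to\infty}n^{-2}\log\tR_{n,W}(F)\le-\inf_FJ_{\bal,\bp}\le-\inf_FR_{\bp}.
\]
This is the upper bound.\qed

\end{document}
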